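# Strongly exposing functionals from one perturbation of the identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jung, Martín and Rueda Zoca that the Bishop–Phelps property yields a dense set of strongly exposing functionals in LUR renormable spaces. We approximate the identity once, in the norm $|f(\cdot)|+\varepsilon\|\cdot\|$, and write down the exposing functional. We also show that the original statement is false for general non-balanced sets, even closed convex ones. Our proof gives a corrected statement for all bounded sets. It gives the original conclusion for all balanced sets, and whenever the translation made in the original proof is legitimate.

## 1. Known results and statement

Let $X$ be a Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$, let $\mathbb T=\{\theta\in\mathbb K:|\theta|=1\}$, and let $C\subset X$ be nonempty and bounded. We follow the terminology of [JMR].

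- $C$ is *balanced* if $\mathbb TC=C$.
- $C$ has the *Bishop–Phelps property* if, for every Banach space $Y$, the operators $T$ for which $\sup_{x\in C}\|Tx\|$ is attained are dense in $\mathcal L(X,Y)$. The space $X$ has *property A* if its closed unit ball has the Bishop–Phelps property.
- A functional $h\in X^*$ *exposes* $C$ at $x_0\in C$ if $x_0$ is the unique maximum point of $\operatorname{Re}h$ on $C$. It *strongly exposes* $C$ at $x_0$ if, in addition, $x_n\in C$ and $\operatorname{Re}h(x_n)\to\operatorname{Re}h(x_0)$ imply $x_n\to x_0$. The set of strongly exposing functionals is denoted $\operatorname{SE}(C)$.
- A norm is *locally uniformly rotund* (LUR) if, for unit vectors, $\|v_n+v_0\|\to2$ implies $v_n\to v_0$. It is *strictly convex* if this holds for constant sequences $(v_n)_{n\ge1}$.

Lindenstrauss [Li, Theorem 2] proved that if $X$ has property A and an equivalent LUR norm, then its unit ball is the closed convex hull of its strongly exposed points. Bourgain [B1] and Lau [La] proved that $\operatorname{SE}(C)$ is dense when $C$ is weakly compact and convex, and Borwein [Bor] reproved this by modifying an argument of Lindenstrauss. Bourgain [B2] extended it to bounded closed convex sets whose nonempty subsets are all dentable.

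Jung, Martín and Rueda Zoca stated the following as their main theorem. All references to their paper are to the arXiv version of March 2022.

> **[JMR, Theorem 2.1].** Let $C$ be a bounded subset of $X$ with the Bishop–Phelps property.
>
> (a) If $X$ has an equivalent LUR norm, then $\operatorname{SE}(C)$ is dense in $X^*$, and $C$ lies in the closed convex hull of its strongly exposed points.
>
> (b) If $X$ has an equivalent strictly convex norm, the same holds for exposing functionals and exposed points.

I know of no later simplification or correction. However, **this statement is false in the generality given**.

**Example 1.** Let $X=\mathbb K$ and $C=(0,1]$. Every operator attains its supremum on $C$ at $1$, so $C$ has the Bishop–Phelps property. But $h$ exposes $C$ only when $\operatorname{Re}h(1)>0$, and the only exposed point is $1$.

Non-closed sets are explicitly allowed in [JMR, Remark 2.4], and Section 4 gives a closed convex counterexample. The faulty step is the replacement of $C$ by a translate "without loss of generality". Translation preserves $\operatorname{SE}(C)$, but it need not preserve the Bishop–Phelps property: no nonzero operator attains its supremum on $(-1,0]$.

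Here is the corrected theorem. For $\delta>0$ put $\Sigma_\delta=\{re^{it}:r\ge1,\ |t|\le\delta\}$.

**Theorem.** *Let $X$ be a real or complex Banach space with an equivalent LUR norm. Let $C\subset X$ be a nonempty bounded set with the Bishop–Phelps property.*

*(i) The set $\mathbb T\cdot\operatorname{SE}(C)$ is dense in $X^*$, and $C$ lies in the closed absolutely convex hull of its strongly exposed points.*

*(ii) If $f\in X^*$ and $f(C)\subset\Sigma_\delta$, then $\operatorname{dist}(f,\operatorname{SE}(C))\le\delta\|f\|$.*

*(iii) If $C$ is balanced, or if all its translates have the Bishop–Phelps property, then $\operatorname{SE}(C)$ is dense in $X^*$, and $C$ lies in the closed convex hull of its strongly exposed points.*

*If $X$ is only assumed to have an equivalent strictly convex norm, then (i)–(iii) hold for exposing functionals and exposed points.*

Part (i) has exactly the original hypotheses. Part (ii) is what the argument of [JMR] establishes after its translation step. Part (iii) has exactly the original conclusions. It covers unit balls, and therefore every application of Theorem 2.1 made in [JMR].

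What is new is the proof below, together with the correction of the statement and the counterexamples. The only theorem the proof uses is the Hahn–Banach theorem.

## 2. Proof

Neither the Bishop–Phelps property nor (strong) exposure depends on the choice of an equivalent norm. Throughout this section, $\|\cdot\|$ denotes an equivalent LUR norm, or a strictly convex one in the second case. We may assume $C\ne\{0\}$, since every functional strongly exposes a singleton.

### The main argument

Fix $f\in X^*$ and $0<\varepsilon<1$, and consider the equivalent norm
$$p(x)=|f(x)|+\varepsilon\|x\|.$$
Apply the Bishop–Phelps property to the identity $X\to(X,p)$. We get an operator $S$ and a point $x_0\in C$ such that $y_0=Sx_0$ maximizes $p$ on $S(C)$, and
$$p(Sx-x)\le\varepsilon^2\|x\|\qquad(x\in X).\tag{1}$$
In particular $\|Sx\|\ge(1-\varepsilon)\|x\|$ for all $x$. Hence $S(C)\neq\{0\}$, and so $y_0\neq0$.

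Choose $\theta\in\mathbb T$ and a norm-one $u\in X^*$ with $\theta f(y_0)=|f(y_0)|$ and $u(y_0)=\|y_0\|$. Put
$$g=\theta f+\varepsilon u,\qquad h=g\circ S.$$
Then $|g|\le p$ and $g(y_0)=p(y_0)$. By (1) and the maximality of $p(y_0)$,
$$\|h-\theta f\|\le\varepsilon^2+\varepsilon,\qquad |h(x)|\le h(x_0)\quad(x\in C).\tag{2}$$

We claim that **$h$ strongly exposes $C$ at $x_0$**. Let $x_n\in C$ satisfy $\operatorname{Re}h(x_n)\to h(x_0)$, and put $y_n=Sx_n$. Then $\operatorname{Re}g(y_n)\to g(y_0)>0$, so $\|y_n\|$ is eventually bounded away from $0$. Also
$$0\le\varepsilon\bigl(\|y_n\|-\operatorname{Re}u(y_n)\bigr)\le p(y_n)-\operatorname{Re}g(y_n)\le g(y_0)-\operatorname{Re}g(y_n)\to0.$$
Thus the unit vectors $v_n=y_n/\|y_n\|$ and $v_0=y_0/\|y_0\|$ satisfy $\|v_n+v_0\|\ge\operatorname{Re}u(v_n+v_0)\to2$. The LUR property gives $v_n\to v_0$. It follows that
$$\|y_n\|=\frac{\operatorname{Re}g(y_n)}{\operatorname{Re}g(v_n)}\longrightarrow\frac{g(y_0)}{g(v_0)}=\|y_0\|.$$
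So $y_n\to y_0$. Since $S$ is bounded below, $x_n\to x_0$, which proves the claim.

If the norm is only strictly convex, the same lines apply to constant sequences and show that $h$ exposes $C$ at $x_0$. The rest of the proof is identical in the two cases.

### Reading off the conclusions

*Density in (i).* By (2), $\|\bar\theta h-f\|<2\varepsilon$.

*Part (ii).* By (1), $|f(y_0)-f(x_0)|\le\varepsilon^2\sup_{x\in C}\|x\|$. Since $f(x_0)\in\Sigma_\delta$ and $\theta f(y_0)\ge0$, we get $|\theta-1|\le\delta+o(1)$ as $\varepsilon\to0$. Now write $h-f=(h-\theta f)+(\theta-1)f$. The first term tends to $0$ by (2), so (ii) follows, in the original norm as well.

*Density in (iii).* If $C$ is balanced, then $\mathbb T\cdot\operatorname{SE}(C)=\operatorname{SE}(C)$, and (i) applies. Suppose instead that all translates have the Bishop–Phelps property. Given $f\neq0$ and $\delta>0$, choose $z$ with $f(z)$ real and so large that $f(C+z)\subset\Sigma_\delta$. Apply (ii) to $C+z$, use $\operatorname{SE}(C+z)=\operatorname{SE}(C)$, and let $\delta\to0$.

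*The hulls.* Let $P$ be the set of strongly exposed points of $C$, and let $x\in C$. By (2), the inequality $|\varphi(x)|\le\sup_P|\varphi|$ holds for a dense set of $\varphi\in X^*$. Since $P$ is bounded, it holds for every $\varphi$. By Hahn–Banach, $x$ lies in the closed absolutely convex hull of $P$.

Likewise, $\operatorname{Re}\varphi(x)\le\sup_P\operatorname{Re}\varphi$ for every $\varphi\in\operatorname{SE}(C)$. If $\operatorname{SE}(C)$ is dense, this holds for every $\varphi$, and $x$ lies in the closed convex hull of $P$. ∎

## 3. Comparison with the earlier proof

Both proofs use Lindenstrauss's idea [Li] of pulling back a supporting functional through an isomorphic embedding that attains its supremum. Our verification of the claim is the standard reason why adding a continuous seminorm preserves local uniform rotundity. Testing norm attainment on the identity between two equivalent norms also occurs in Huff's work [H].

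The proof in [JMR] works in $X\oplus_2\mathbb K$ and uses the fact that this sum is LUR. It approximates each operator $x\mapsto(x/n,f(x))$ by a monomorphism attaining its supremum. A lemma then produces strongly exposing functionals close to $\lambda_nf$, for unknown scalars $|\lambda_n|\le1$. These scalars must still be controlled. That is done by passing to subsequences along which three scalar sequences converge, and comparing the limits. Even for balanced sets one must prove that $\lim\lambda_n\ne0$; see [JMR, Remark 2.3].

Putting $f$ into the norm as the summand $|f|$ removes this stage, because the coefficient of $f$ in $g=\theta f+\varepsilon u$ has modulus one by construction. No product space, sequence of operators, subsequence extraction or non-degeneracy estimate is needed.

The proof also uses less than the Bishop–Phelps property, since only identity maps are approximated. For instance, suppose that $X$ is LUR renormable and that the strongly exposing functionals of its unit ball are not dense. Then for one of the norms $p$ above, the identity $X\to(X,p)$ is not a limit of norm attaining operators.

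## 4. A closed convex counterexample

This section is not used in the proof. It shows that the factor $\mathbb T$ in (i) and the extra hypothesis in (iii) cannot be dropped, even for closed convex sets. The space below is separable, so it has an equivalent LUR norm by Kadec's theorem [DGZ, Chapter II].

**Example 2.** *In $X=c_0\oplus_\infty c_0$, real or complex, there is a bounded closed convex set with the Bishop–Phelps property that is not the closed convex hull of its extreme points. Its exposing functionals are not dense in $X^*$.*

*Proof.* Let $B$ be the closed unit ball of $c_0$, let $(e_n)$ be the unit vector basis, and put $F=\{b\in B:b(1)=1\}$. Let $(d_n)$ list a countable dense subset of $F$, with each element repeated infinitely often. Put $a_n=(d_n,e_n)$ and
$$C=\Bigl\{\sum_n\lambda_na_n+\Bigl(1-\sum_n\lambda_n\Bigr)(b,0):\ \lambda_n\ge0,\ \sum_n\lambda_n\le1,\ b\in B\Bigr\}.$$
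This set lies in the unit ball of $X$, and it contains $0$ and every $a_n$.

*The set is closed and convex.* A pair $(x,\lambda)\in X$ belongs to $C$ if and only if all $\lambda_n\ge0$ and
$$\Bigl\|x-\sum_{n\le N}\lambda_nd_n\Bigr\|+\sum_{n\le N}\lambda_n\le1\qquad\text{for every }N.$$
Necessity is the triangle inequality, and sufficiency follows by letting $N\to\infty$. Each of these conditions defines a closed convex set.

*It has the Bishop–Phelps property.* The average of $k$ distinct vectors $a_n$ with the same first component $d$ is at distance $1/k$ from $(d,0)$. Hence $F\times\{0\}$ lies in the closed convex hull of the $a_n$. Every $b\in B$ is a convex combination of two points of $\mathbb TF$, obtained by changing its first coordinate. So $C$ lies in the closed absolutely convex hull of the $a_n$, and every operator $T$ defined on $X$ satisfies
$$\sup_{c\in C}\|Tc\|=\sup_n\|Ta_n\|.\tag{3}$$

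We now use the rank-one perturbation familiar from Schachermayer's property $\alpha$ [S]. Fix $T$ and $\varepsilon>0$, and let $m$ be the supremum in (3). If $m=0$, it is attained. Otherwise choose $k$ with $(1+\varepsilon)\|Ta_k\|\ge m$, and put
$$R(x,\lambda)=T(x,\lambda)+\varepsilon\lambda_kTa_k.$$
Then $\|R-T\|\le\varepsilon m$, $Ra_k=(1+\varepsilon)Ta_k$, and $Ra_n=Ta_n$ for $n\ne k$. By (3) applied to $R$, its supremum on $C$ is attained at $a_k$.

*Its extreme points lie in a hyperplane that misses $0$.* Consider a point of $C$ with $\sum_n\lambda_n<1$. Choose $j$ with $|b(j)|\le\frac12$. Replacing $b$ by $b\pm\frac12e_j$ exhibits the point as the midpoint of two distinct points of $C$. Thus every extreme point $(x,\lambda)$ has $\sum_n\lambda_n=1$, and therefore $x(1)=1$.

Consequently $0\in C$ is not in the closed convex hull of the extreme points, nor in that of the exposed points. By the separation argument at the end of Section 2, the exposing functionals cannot be dense. ∎

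By part (iii) of the Theorem, some translate of this set fails the Bishop–Phelps property. So the property is not translation invariant even among closed convex sets.
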